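\documentclass[prl,reprint,twocolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{Optimal quantum probes for thermometry at an unknown temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The most sensitive $N$-level equilibrium thermometer has heat capacity $\simeq(\ln N)^2/4$, but it must be tuned to the very temperature that it should measure. We solve the design problem for large $N$ without this assumption. For any piecewise continuous prior on a finite temperature range, we find the smallest mean square logarithmic error of $\nu$ readouts, allowing arbitrary spectra and arbitrary feedback. Below a threshold $\nu_*=\log_2\ln\ln N$ the error decays as $(\ln N)^{-2+2^{1-\nu}}$, with a prefactor that we determine exactly. Above it, the error is asymptotically $4/[(\nu-\nu_*)\ln^2N]$. Thus one feedback step already beats shot-noise scaling, and ignorance of the temperature costs $\nu_*$ readouts. Both limits are attained by arrays of degenerate two-level modules, which need only two-body Ising interactions.
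\end{abstract}

\maketitle

\section{Introduction}

A small quantum system in equilibrium with a sample is a thermometer whose precision is set by its heat capacity \cite{review}. Correa, Mehboudi, Adesso and Sanpera \cite{correa} showed that the best probe with $N$ levels has one ground state and an $(N-1)$-fold degenerate excited level (see also \cite{reeb}). Its heat capacity grows as $L^2/4$, where $L\equiv\ln N$. They also pointed out its weakness: the gap depends on the temperature being estimated, and the useful range shrinks as $N$ grows.

Later work has followed two routes. At a known temperature, the optimum has been approached with two-body \cite{abiuso} and $k$-body \cite{lopez} spin Hamiltonians. For an uncertain temperature, spectra with several degenerate levels were proposed \cite{campbell} and optimized numerically \cite{mok}, and Bayesian methods were developed \cite{rubio} and applied to cold atoms \cite{glatthard,fess}. The strongest general results that we know of are those of Mehboudi \textit{et al.} \cite{mehboudi}. They proved that the inverse error of $\nu$ readouts grows at most as $\nu L^2/4$, and at most as a multiple of $\nu L$ without feedback. The second bound was not shown to be tight, and saturation of the first was observed in simulations with many readouts. This left open the optimal error for a given number of readouts, and the probes that achieve it.

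In this Letter we determine both for large $N$. The answer depends on how $\nu$ compares with $\nu_*\equiv\log_2\ln L$, and we treat few and many readouts in turn.

With one, two and three readouts, the optimal error is proportional to $L^{-1}$, $L^{-3/2}$ and $L^{-7/4}$, and each further readout halves the distance of the exponent from $-2$. We obtain the exact prefactors, which depend on the prior through a R\'enyi entropy. In this regime our lower bound exceeds the adaptive bound of \cite{mehboudi} by a diverging factor. We also find the sharp constant in the no-go theorem for protocols without feedback. Beyond $\nu_*$, the optimal error is that of $\nu-\nu_*$ perfectly tuned probes of \cite{correa}. All lower bounds hold for arbitrary spectra, and all are matched by explicit protocols.

Feedback schemes whose scaling improves from one iteration to the next are known for specific models of critical magnetometry \cite{feedforward} (see also \cite{salvia}), and doubly logarithmic numbers of rounds occur in batched bandit problems \cite{perchet}. Our contribution is the exact asymptotic optimum over all equilibrium thermometers of a given dimension.

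\section{Thermometers read a few times}

Set $k_B=1$ and $\theta\equiv\ln T$. The prior density $p(\theta)$ is bounded, Riemann integrable, and supported in a compact interval $I$. It does not depend on $N$. A protocol has $\nu$ rounds. In each round we choose a Hamiltonian with at most $N$ levels $E_x$, possibly depending on earlier outcomes, let the probe thermalize, and measure it. The figure of merit is the mean square logarithmic error \cite{rubio},
\begin{equation}
R_\nu\equiv\inf\int d\theta\,p(\theta)\,\E_\theta(\hat\theta-\theta)^2 ,
\end{equation}
minimized over all protocols and estimators $\hat\theta$.

A Gibbs state is diagonal in a basis independent of $\theta$. Any measurement, even a joint one on several probes, can therefore be simulated from measurements in that basis. Randomization cannot lower an average error. Hence we may assume that the protocol is deterministic and that each round returns $x$ with probability $P_x(\theta)=e^{-E_x/T}/Z$.

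Let $U$, $S$ and $C$ be the energy, entropy and heat capacity of the probe. Since $\partial_\theta\ln P_x=(E_x-U)/T$, the Fisher information about $\theta$ is $C$. It obeys
\begin{equation}
C(\theta)\le\frac{L^2}{4}+1,\qquad\int C(\theta)\,d\theta\le L .
\label{budget}
\end{equation}
The first inequality is the known local limit \cite{correa,reeb}. The second follows from $C=dS/d\theta$ and $0\le S\le L$. A constraint of this second kind also underlies the no-go theorem of \cite{mehboudi}.

To state the result, define for $f\ge0$ and $r>0$
\begin{equation}
\Phi_r[f]\equiv\Big(\int f^{1/(1+r)}\Big)^{1+r}=\min_{g\ge0,\ \int g\le1}\int f g^{-r}.
\label{holder}
\end{equation}
The last equality is H\"older's inequality, with minimizer $g\propto f^{1/(1+r)}$. A flat prior has $\Phi_r=|I|^r$. A normal density of variance $v$ has $\Phi_r=\kappa(r)v^{r/2}$, where $\kappa(r)\equiv(2\pi)^{r/2}(1+r)^{(1+r)/2}$. Let
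\begin{equation}
r_j\equiv2^{1-j},\quad\gamma_j\equiv2-r_j,\quad c_j\equiv\prod_{i=1}^{j-1}\kappa(r_i).
\end{equation}
Thus $c_1=1$, $c_2=\sqrt{8\pi}$, and $c_j$ increases to $c_\infty\approx22.3$.

\textit{Theorem 1.} Let $N\to\infty$ with $\nu\ge1$ fixed or, more generally, with $\nu_*-\nu\to\infty$. Then
\begin{equation}
R_\nu=[1+o(1)]\;\frac{c_\nu\,\Phi_{r_\nu}[p]}{(\ln N)^{2-2^{1-\nu}}}.
\label{few}
\end{equation}

The proof is in Appendices A and B. Here we describe the probes and explain informally where the formula comes from.

The building block is a small version of the probe of \cite{correa}. The \textit{module} $M(b,a)$ has one ground state and $2^b$ excited states at energy $\lambda e^a$, where $\lambda=b\ln2$. It is excited with probability $q(\theta-a)$, where
\begin{equation}
q(u)=\frac{1}{1+e^{\lambda(e^{-u}-1)}},\qquad q'=\lambda e^{-u}q(1-q).
\label{module}
\end{equation}
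We allot $b+1$ qubits to it, with occupation numbers $\hat n_k$ and Hamiltonian
\begin{equation}
\hat H=\lambda e^a\,\hat n_0+\Gamma(1-\hat n_0)\sum_{k=1}^b\hat n_k .
\end{equation}
This is the Star model of \cite{abiuso}, and $\hat n_0$ has the statistics \eqref{module} as $\Gamma\to\infty$. Our protocols have finitely many branches and read only $\hat n_0$, so a large finite $\Gamma$ reproduces their error to any desired accuracy. All our results therefore remain true for two-body Ising probes of $\lfloor\log_2N\rfloor$ qubits.

A module takes up entropy $\lambda$ within a window of width $\sim1/\lambda$ around $\theta=a$. A \textit{comb} of independent modules, with centres spaced by $\Delta\ll1/\lambda$, has a flat heat capacity $\lambda/\Delta$ and nearly normal readout noise. By varying the spacing we can spend the whole entropy budget on a chosen profile $C=Lg(\theta)$, with $\int g=1$.

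One readout then has error $\int p/(Lg)$, whose minimum is $\Phi_1[p]/L$. Now suppose that $j$ rounds give $c_j\Phi_{r_j}L^{-\gamma_j}$, and place one more round before them. It leaves a normal posterior of variance $1/(Lg)$, so the final error is
\begin{equation}
c_j\,\kappa(r_j)L^{-\gamma_j}\int p\,(Lg)^{-r_j/2}.
\end{equation}
Minimizing over $g$ gives eq.~\eqref{few} for $j+1$ rounds. In particular, the first of $\nu$ probes should have $C\propto p^{1/(1+r_\nu)}$.

This argument omits two things. A different spectrum might produce non-normal posteriors that are more useful in later rounds. We exclude this with the entropy power inequality. Also, an early estimate may occasionally be far off, so that the next comb misses the temperature. We guard against this by spending a small part of each probe on a \textit{ladder} of modules with a common centre and sizes $b=1,2,4,\dots$

Theorem 1 also settles the case of a fixed number $\nu$ of Hamiltonians chosen in advance:
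\begin{equation}
R_\nu^{\rm no\ feedback}=[1+o(1)]\,\frac{\big(\int\sqrt p\,\big)^2}{\nu\ln N}.
\label{nofeedback}
\end{equation}
The lower bound holds because the $\nu$ probes form one probe with $N^\nu$ levels. Conversely, the one-round probe of Appendix B consists of modules of $O(L^{1/4})$ qubits and leaves a fixed small fraction of the budget unused, so it can be divided among the $\nu$ probes. For comparison, the coefficient of $\nu L$ in the bound of \cite{mehboudi} on the inverse error is at least $\sup p$. The sharp coefficient $(\int\sqrt p)^{-2}$ is strictly smaller, unless $p$ is flat on its support.

\section{Thermometers read many times}

The error scale after $i$ rounds is
\begin{equation}
\omega_i\equiv L^{-1+2^{-i}}=L^{-1}\exp(2^{\nu_*-i}).
\end{equation}
At $i\approx\nu_*$ it reaches $1/L$, the width of the largest possible module. From then on the first constraint in eq.~\eqref{budget} takes over.

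\textit{Theorem 2.} Let $N\to\infty$ with $\nu-\nu_*\to\infty$, at any rate. Then
\begin{equation}
R_\nu=\frac{4+o(1)}{(\nu-\log_2\ln\ln N)\,\ln^2N}.
\label{many}
\end{equation}
If instead $\nu-\nu_*$ stays bounded, $R_\nu\ln^2N$ stays between two positive constants.

For the lower bound we use the van Trees inequality \cite{gill}. If $\varphi=\psi^2$, with $\psi\ge0$ Lipschitz and compactly supported, and the data have Fisher information $F$, then
\begin{equation}
\int\varphi\,\E_\theta(\hat\theta-\theta)^2\ge\frac{(\int\varphi)^2}{4\int\psi'^2+\int\varphi F}.
\label{vantrees}
\end{equation}
Fix such a $\varphi\le p$ with $\int\varphi\ge1-\eps$. For a record $\bx$ of $i$ outcomes, put $\varphi_\bx(\theta)=\varphi(\theta)P(\bx|\theta)$, and let $\J_i=\sum_\bx\int\varphi_\bx'^2/\varphi_\bx$. Eq.~\eqref{vantrees} bounds the error of the protocol from below by $(1-\eps)^2/\J_\nu$.

Scores have zero mean, so $\J_{i+1}=\J_i+\sum_\bx\int\varphi_\bx C_\bx$, where $C_\bx$ belongs to the probe chosen after $\bx$. By the Cauchy--Schwarz inequality,
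\begin{equation}
2\sum_\bx\sup\varphi_\bx\le\sum_\bx\int|\varphi_\bx'|\le\sqrt{\J_i}.
\label{variation}
\end{equation}
The two constraints \eqref{budget} therefore give
\begin{equation}
\J_{i+1}\le\J_i+\min\Big\{\frac L2\sqrt{\J_i},\ \frac{L^2}4+1\Big\}.
\label{recursion}
\end{equation}

Let $u_i=\J_i/L^2$, and take $L\ge\J_0$. Whenever $u_i\le1/4$, eq.~\eqref{recursion} gives $u_{i+1}\le\sqrt{u_i}$. For $i\le\nu_*-1$ we have $u_0^{2^{-i}}\le L^{-2^{-i}}\le e^{-2}<1/4$. By induction, $u_i\le u_0^{2^{-i}}\le1$ for all $i\le\nu_*$. With $K_0=\max\{\J_0,1\}$, this implies
\begin{equation}
\J_i\le K_0/\omega_i^2\qquad(i\le\nu_*).
\label{early}
\end{equation}
It also gives $\J_\nu\le L^2+\max\{\nu-\lfloor\nu_*\rfloor,0\}(L^2/4+1)$ for every $\nu$. As $\eps$ is arbitrary, both lower bounds of Theorem 2 follow.

For attainability, write $\|X\|_4=(\E X^4)^{1/4}$, averaging also over the prior. Appendix B shows that $i\ge1$ ladder rounds achieve
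\begin{equation}
\|\hat\theta-\theta\|_4\le K_1\omega_i
\label{ladders}
\end{equation}
for large $L$, with $K_1$ depending only on $I$. This covers bounded $\nu-\nu_*$.

Otherwise, begin with $\lceil\nu_*\rceil$ ladder rounds, which give accuracy $eK_1/L$ and leave $k\to\infty$ rounds. Divide these into two stages, as is customary \cite{twostep}. Spend $k_1=\lceil k^{2/3}\rceil$ of them on repeated readouts of one further ladder. By Lemma 3 below, with $w=eK_1/L$, this yields an estimate $a$ with $\|a-\theta\|_4=O(L^{-1}k_1^{-1/2})$.

In the last $k-k_1$ rounds use the single module $M(\lfloor\log_2N\rfloor-1,a)$, for which $\lambda=L-O(1)$. If a fraction $\bar X$ of these readouts find it excited, set
\begin{equation}
\hat\theta=a+\frac4\lambda\Big(\bar X-\frac12\Big).
\end{equation}
Given $\theta$ and $a$, the variance is at most $4/[\lambda^2(k-k_1)]$. Since $q(0)=1/2$, $q'(0)=\lambda/4$, and $q''=O(\lambda^2)$ on bounded intervals, the bias is $O(\lambda(\theta-a)^2)$. Its mean square is $O(L^{-2}k^{-4/3})$, which is negligible. This proves eq.~\eqref{many}.

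Probes with a single gap cannot replace the arrays in the early rounds. Each of their readouts gives one informative bit, so the estimator may be taken to have at most $2^\nu$ values. Then $\Pr(|\hat\theta-\theta|\le z)\le2^{\nu+1}z\sup p$, and the error is at least $4^{-\nu}/[12(\sup p)^2]$ for every $N$. Adaptive use of the probe of \cite{correa}, as in \cite{mehboudi}, thus needs at least $\log_2L-O(1)$ rounds to reach an error of order $L^{-2}$. The arrays need only $\log_2\ln L$.

\section{Conclusions}

We have found the asymptotically optimal $N$-level equilibrium thermometers when the temperature is not known beforehand. While readouts are few, the limiting resource is the entropy of the probe. It is best spread over the plausible temperatures with a comb of degenerate two-level modules, and the error is given by eq.~\eqref{few}. After $\log_2\ln\ln N$ readouts the limiting resource becomes the peak heat capacity, and the probe of \cite{correa} takes over.

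Our results are asymptotic. Eq.~\eqref{few} requires $L^{2^{-\nu}}\gg1$, so its first few cases are the relevant ones for probes of realistic size. For bounded $\nu-\nu_*$ we have determined the order of the error but not its prefactor. We have also assumed full thermalization, and have counted neither the time it takes nor the coupling strengths as resources. Including them is a natural next step.

\appendix

\section{Appendix A: Details on the proof of the lower bound in Theorem 1}

For an unnormalized weight $f\ge0$, let $V_j[f]$ be the infimum of $\int f\,\E_\theta(\hat\theta-\theta)^2$ over $j$-round protocols, with $j\ge0$. As an infimum of positive linear functionals, $V_j$ is monotone, homogeneous and superadditive. Conditioning on the first outcome gives
\begin{equation}
V_j[f]=\inf_{\hat H}\sum_xV_{j-1}[fP_x].
\label{bellman}
\end{equation}

We first show that no spectrum does better than one with normal noise. Let $h$ denote differential entropy. We use the entropy power inequality \cite{stam}: $e^{2h(X+Y)}\ge e^{2h(X)}+e^{2h(Y)}$ for independent real $X$ and $Y$ with densities.

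\textit{Lemma 1.} Let $B$ be an interval of length $\ell$, and take any probe with $\int_BC\le s$. Let $\xi$ have a bounded symmetric density supported in $[-d,d]$, with $\ell'\equiv\ell-2d>0$. Then, for $r>0$,
\begin{multline}
\sum_x\Phi_r[1_BP_x]\ge\ell'\,(1+r)^{\frac{1+r}2}\,r^{-\frac r2}\\
\times\exp\Big[r\,h(\xi)-\frac{s}{\ell'}\,\E(\cosh\xi-1)\Big].
\label{gauss}
\end{multline}

\textit{Proof.} Remove a length $d$ from each end of $B$ to obtain $B'$. Put $m_x=\int_{B'}P_x$ and $f_x=1_{B'}P_x/m_x$, so that $\sum_xm_x=\ell'$. Let $g_x$ be the convolution of $f_x$ with the density of $\xi$. It is supported in $B$, so Jensen's inequality gives
\[
\ln\Phi_r[1_BP_x]\ge\int g_x\ln P_x+(1+r)h(g_x).
\]
Also $\int f_x\ln P_x=\ln m_x-h(f_x)$. With $D_x=\int(f_x-g_x)\ln P_x$, we get
\begin{equation}
\ln\frac{\Phi_r[1_BP_x]}{m_x}\ge(1+r)h(g_x)-h(f_x)-D_x .
\label{perx}
\end{equation}

Apply the entropy power inequality to $g_x$, and then the arithmetic--geometric mean inequality with weights $1/(1+r)$ and $r/(1+r)$. The result is
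\begin{multline}
(1+r)h(g_x)-h(f_x)\\
\ge r\,h(\xi)+\tfrac{1+r}2\ln(1+r)-\tfrac r2\ln r .
\label{epi}
\end{multline}

The relative entropy between Gibbs states at $T$ and $T'$ is $S'-S-(U'-U)/T'$, that is,
\[
D(\theta\|\theta+z)=\int_0^zC(\theta+u)(1-e^{u-z})\,du .
\]
For $|z|\le d$, its integral over $\theta\in B'$ is at most $s(z-1+e^{-z})$. By the symmetry of $\xi$,
\begin{equation}
\sum_xm_xD_x=\E\!\int_{B'}\!D(\theta\|\theta+\xi)\,d\theta\le s\,\E(\cosh\xi-1).
\label{kl}
\end{equation}
Average eq.~\eqref{perx} with weights $m_x/\ell'$, insert eqs.~\eqref{epi} and \eqref{kl}, and use the concavity of the logarithm. $\blacksquare$

\textit{Lemma 2.} Fix integers $j,n\ge1$ and $\eps\in(0,1)$. Let $\delta\le1$, and let $\delta L$ exceed a constant depending only on $j,n,\eps$. If $f\ge0$ is constant on each of $n$ disjoint intervals (cells) of length $\delta$, and vanishes elsewhere, then
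\[
V_j[f]\ge(1-\eps)\,c_j\,\Phi_{r_j}[f]\,L^{-\gamma_j}.
\]

\textit{Proof.} We use induction on $j$, together with the following \textit{block estimate}. For each $\eps$ there is an $A$ such that, for each $A'>A$,
\begin{equation}
\sum_xV_{j-1}[1_BP_x]\ge(1-\eps)\,c_j\,\ell\,(\ell/s)^{r_j}L^{-\gamma_{j-1}}
\label{block}
\end{equation}
holds once $\ell L$ exceeds a constant depending on $j,\eps,A'$. Here the probe is arbitrary, $B$ is any interval of length $\ell\le1$, and $s$ is any number with $s\ge\int_BC$ and $A\le s\ell\le A'$.

(a) \textit{The block estimate holds for $j=1$.} In eq.~\eqref{vantrees}, let $\psi$ be the trapezoid of height one on $B$ with ramps of length $\eps\ell/8$. The left side of eq.~\eqref{block} is then at least
\[
\frac{\ell^2}{s}\,\frac{(1-\eps/4)^2}{1+64/(\eps s\ell)}.
\]
Since $\gamma_0=0$, this suffices for large $A$.

(b) \textit{The block estimate for $j$ implies the lemma for $j$.} Fix any first probe. Divide each cell into $k=\lfloor\sqrt{\eps\delta L/(nA)}\rfloor$ blocks of length $\ell=\delta/k$. Note that $\ell L\to\infty$ as $\delta L\to\infty$. Assign $s_B=\int_BC+\eps L/(nk)$ to block $B$, so that $\sum_Bs_B\le(1+\eps)L$.

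Discard the blocks with $\int_BC>L/(\eps k)$. There are fewer than $\eps k$ of them, so each cell keeps at least a fraction $1-\eps$ of its length. The restriction $\tilde f$ of $f$ to the remaining blocks thus has $\Phi_{r_j}[\tilde f]\ge(1-\eps)^2\Phi_{r_j}[f]$.

The remaining blocks satisfy $A\le s_B\ell\le A'\equiv8nA/\eps^2$. Define $g=s_B/[(1+\eps)L\ell]$ on each block $B$, so that $\int g\le1$. Superadditivity and eq.~\eqref{block} give
\[
\sum_xV_{j-1}[fP_x]\ge\frac{1-\eps}{1+\eps}\,c_jL^{-\gamma_{j-1}-r_j}\int\tilde f g^{-r_j}.
\]
Now use $\gamma_{j-1}+r_j=\gamma_j$ and eqs.~\eqref{holder} and \eqref{bellman}, and rescale $\eps$.

(c) \textit{The lemma for $j$ implies the block estimate for $j+1$.} Let $r=r_j$. In Lemma 1 take $\xi=\sqrt{r\ell/s}\,\xi_0$, where $\xi_0$ is a standard normal variable conditioned on $|\xi_0|\le z_0$. Then $d\le z_0\ell/\sqrt A$ and $\E(\cosh\xi-1)\le(r\ell/2s)\cosh d$. Moreover, $h(\xi_0)\to\frac12\ln(2\pi e)$ as $z_0\to\infty$. Choosing first $z_0$ and then $A$ large, we obtain
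\begin{equation}
\sum_x\Phi_r[1_BP_x]\ge(1-\eps)\,\kappa(r)\,\ell\,(\ell/s)^{r/2}.
\label{gauss2}
\end{equation}

To apply the induction hypothesis we must replace the $P_x$ by step functions. Let $T_0$ and $U_0$ be the temperature and mean energy at the left end of $B$. On $B$ we have $T_0\le T\le eT_0$ and $0\le U-U_0\le eT_0s$. For a constant $Y>e$, call $x$ \textit{regular} if $|E_x-U_0|\le YT_0s$.

By Chebyshev's inequality, the irregular outcomes have total probability at most $e^2C(\theta)/[(Y-e)s]^2$. Eq.~\eqref{holder} gives $\Phi_r[1_BP_x]\le\ell^r\int_BP_x$. These outcomes therefore contribute at most $e^2\ell^{1+r}/[(Y-e)^2A]$ to the left side of eq.~\eqref{gauss2}. The right side is at least $(1-\eps)\kappa(r)\ell^{1+r}A'^{-r/2}$. For $Y$ large in terms of $\eps$ and $A'$, dropping them costs at most a factor $1-\eps$.

For regular $x$ we have $|\partial_\theta\ln P_x|\le(Y+e)A'/\ell$ on $B$. Divide $B$ into $n'=\lceil(Y+e)A'/\eps\rceil$ equal cells. The minima of $P_x$ on the cells form a step function lying between $e^{-\eps}P_x$ and $P_x$. Since $n'$ is a constant, the lemma for $j$ applies to all these step functions once $\ell L$ is large. Summing over regular $x$,
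\[
\sum_xV_j[1_BP_x]\ge(1-\eps)^4c_j\kappa(r)\,\ell\,(\ell/s)^{r/2}L^{-\gamma_j}.
\]
After rescaling $\eps$, this is eq.~\eqref{block} for $j+1$. $\blacksquare$

We can now prove the lower bound in Theorem 1. By passing to subsequences, it suffices to treat constant $\nu$ and $\nu\to\infty$. For constant $\nu$, apply Lemma 2 to the lower Riemann step functions of $p$, whose $\Phi_{r_\nu}$ converges to $\Phi_{r_\nu}[p]$.

If $\nu\to\infty$, then $c_\nu\Phi_{r_\nu}[p]\to c_\infty$. Fix $j$, put $i=\nu-j$, and consider the weights $\varphi_\bx$ of the main text after $i$ rounds of any protocol. Its error is at least $\sum_\bx V_j[\varphi_\bx]$. Take a grid of mesh $\delta=\eps\omega_i/\sqrt{K_0}$, so that $\delta L\to\infty$, and replace each $\varphi_\bx$ by its minimum on each cell. By eqs.~\eqref{variation} and \eqref{early}, the total mass lost is at most $\delta\sqrt{\J_i}\le\eps$.

Superadditivity and Lemma 2 with $n=1$ now give $R_\nu\ge(1-3\eps)c_j\delta^{r_j}L^{-\gamma_j}$. Since
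\begin{equation}
\omega_{\nu-j}^{r_j}L^{-\gamma_j}=L^{-\gamma_\nu},
\label{scales}
\end{equation}
we get $\liminf R_\nu L^{\gamma_\nu}\ge(1-3\eps)c_j(\eps/\sqrt{K_0})^{r_j}$. Letting $j\to\infty$ and then $\eps\to0$ gives $c_\infty$. $\blacksquare$

\section{Appendix B: Details on the proof of attainability}

Let $I^+$ be $I$ extended by one unit at each end. We start with the ladder, whose geometric sequence of sizes is borrowed from phase estimation \cite{higgins}.

\textit{Lemma 3.} There is a $K\ge1$, depending only on $I$, with the following property. For $a\in I^+$, $0<w\le1$ and $wL'\ge K$, there is an array of modules of total dimension at most $e^{L'}$ such that $k\ge1$ readouts yield an estimate $\tilde\theta\in I^+$ with
\begin{equation}
\big[\E_\theta(\tilde\theta-\theta)^4\big]^{1/4}\le K\,\frac{w+|\theta-a|}{\sqrt{kwL'}}\quad\text{for all }\theta\in I.
\label{ladder}
\end{equation}

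\textit{Proof.} Take $n_0=\lfloor wL'/3\rfloor$ copies of $M(2^l,a)$ for each integer $l\ge0$ with $2^l\le1/w$. They use at most $4n_0/w\le L'/\ln2$ qubits. In $k$ readouts each size is sampled $n=kn_0$ times.

Use the parameter $y=1-e^{a-\theta}$. On $I^+$ it is bounded and bi-Lipschitz in $\theta$, with constants depending only on $I$. By eq.~\eqref{module}, the excitation counts $X_l$ form an exponential family in $y$. Its statistic is $X=\sum_l\lambda_lX_l$, with $\lambda_l=2^l\ln2$, and its log-partition function is $n\Psi(y)$, with $\Psi=\sum_l\ln(1+e^{\lambda_ly})$. We have
\[
\Psi''(y)=\sum_l\frac{\lambda_l^2}{4\cosh^2(\lambda_ly/2)}\ge\frac{c}{(w+|y|)^2},
\]
with $c>0$ depending only on $I$. To see this, keep only the largest $l$ with $2^l\le\max\{1,1/(w+|y|)\}$.

Let $\tilde y$ maximize the likelihood over the range of $y$. The log-likelihood is concave. Hence, if $\tilde y$ lies at or beyond a point $z$ as seen from $y$, then $(z-y)[X-n\Psi'(z)]\ge0$. Markov's inequality for the exponential of this quantity bounds the probability of that event by
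\[
\exp\Big[-n\int_y^z(v-y)\Psi''(v)\,dv\Big].
\]
For $|z-y|=(w+|y|)\tau$, the integral is at least $c\int_0^\tau v(1+v)^{-2}dv\ge\frac c4\ln(1+\tau^2)$. With $m=cn/4$, it follows that
\[
\Pr\big[|\tilde y-y|\ge(w+|y|)\tau\big]\le2(1+\tau^2)^{-m}.
\]
For large $K$ we have $m\ge4$, and integrating the tail gives $\E(\tilde y-y)^4\le4(w+|y|)^4/[(m-1)(m-2)]$. Transforming back to $\theta$ proves the claim. $\blacksquare$

Suppose that earlier data give a centre with $\|a-\theta\|_4\le w$, where $K/L\le w\le1$. By Lemma 3, one ladder round improves this bound as
\begin{equation}
w\ \longmapsto\ 2K\sqrt{w/L}.
\label{map}
\end{equation}
A first round with $w=1$ and any $a\in I$ gives accuracy $K(1+|I|)L^{-1/2}$. Since $\omega_{i+1}=\sqrt{\omega_i/L}$, induction proves eq.~\eqref{ladders} with $K_1=\max\{4K^2,K(1+|I|)\}$, for all $L\ge K_1^2$.

We now add combs to obtain the exact constants.

\textit{Lemma 4.} Consider a sequence of problems with $w\le1$ and $wL\to\infty$. In each, $\theta\in I$ is random, and earlier data supply a centre $a\in I^+$. Suppose that $t=(\theta-a)/w$ has bounded fourth moments and converges in law to $\mu$. For any $j\ge1$, any continuous positive probability density $g$ on $\mathbb R$, and any $\eps>0$, there are $j$-round protocols built from modules with
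\begin{equation}
\limsup\frac{\E(\hat\theta-\theta)^2}{w^{r_j}L^{-\gamma_j}}\le c_j\int g^{-r_j}d\mu+\eps .
\label{upper}
\end{equation}

\textit{Proof.} We may assume that the integral is finite. Fix small $\eta,\zeta>0$ and put $\sigma=\sqrt{w/L}$. Choose finitely many disjoint bounded open intervals $G_i$ with $\mu(G_i)>0$, $\mu(\partial G_i)=0$ and $\sum_i\mu(G_i)\ge1-\zeta$. Make them short enough that there are constants $g_i$ with $(1-3\eta)g\le g_i\le(1-2\eta)g$ on $G_i$.

(a) \textit{The first probe.} It contains a ladder with parameters $a$, $w$ and $L'=\eta L$, and one comb for each $i$. Comb $i$ consists of modules $M(b,a_l)$ whose centres fill $a+wG_i$ with spacing $\Delta_i$, where
\[
b=\Big\lceil\frac{(wL)^{1/4}}{w}\Big\rceil,\qquad\Delta_i=\frac{\lambda w}{g_iL}.
\]
These choices give $\lambda w\to\infty$, $\lambda\Delta_i\to0$ and $\lambda/L\to0$. Comb $i$ has at most $g_i|G_i|L/\lambda+1$ modules, each of log-dimension $\lambda+\ln2$. The whole probe has log-dimension at most $[1-\eta+o(1)]L$, so it is admissible.

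The ladder gives $\|\tilde\theta-\theta\|_4\le K_\eta\sigma$, where $K_\eta\ge1$ does not depend on $\zeta$ or on the $G_i$. Let $\mathcal E_i$ be the event $\tilde\theta\in a+wG_i$. Since $\sigma/w\to0$, it differs from $\{t\in G_i\}$ by an event of vanishing probability, and $\Pr\mathcal E_i\to\mu(G_i)$.

(b) \textit{The estimate.} On $\mathcal E_i$, let $X$ count the excited modules in comb $i$. Its mean is $m(\theta)=\sum_lq(\theta-a_l)$. We use the one-step correction \cite{vaart} $\hat\theta_1=\tilde\theta+\Delta_i[X-m(\tilde\theta)]$, which satisfies
\begin{equation}
\hat\theta_1-\theta=\Delta_i[X-m(\theta)]+\int_\theta^{\tilde\theta}[1-\Delta_im'(v)]\,dv.
\label{onestep}
\end{equation}

In terms of $z=\lambda(e^{-u}-1)$, we have $q'(u)=(\lambda+z)/[4\cosh^2(z/2)]$. This is log-concave in $z$, so $q'$ is unimodal, and its maximum is $O(\lambda)$. Comparing the sum with an integral gives, uniformly in $v$,
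\begin{equation}
\Delta_im'(v)=q(v-a_-)-q(v-a_+)+O(\lambda\Delta_i),
\label{riemann}
\end{equation}
where $a_-<a_+$ are the ends of $a+wG_i$. Thus eventually $0\le\Delta_im'\le2$ everywhere. Because $\lambda w\to\infty$, also $\Delta_im'(v)\to1$ uniformly for $(v-a)/w$ in compact subsets of $G_i$. The integral in eq.~\eqref{onestep} is therefore bounded by $|\tilde\theta-\theta|$, and it is $o(\sigma)$ in probability on $\mathcal E_i$.

Given $\theta$ and $a$, the count $X$ is a sum of independent Bernoulli variables. By eq.~\eqref{module}, its variance is
\[
\Sigma^2=\lambda^{-1}\sum_le^{\theta-a_l}q'(\theta-a_l).
\]
As $\theta-a_l$ is bounded, eq.~\eqref{riemann} gives $\Sigma^2=O(1/(\lambda\Delta_i))$ uniformly. The same comparison with an integral shows that the terms with $|\theta-a_l|>\lambda^{-1/2}$ contribute $o(1/\Delta_i)$ to the sum. Hence $\lambda\Delta_i\Sigma^2\to1$ uniformly for $t$ in compact subsets of $G_i$. There $\Sigma\to\infty$, so $X$ is asymptotically normal by the Berry--Esseen theorem. Its fourth central moment is always at most $3\Sigma^4+\Sigma^2$.

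Since $\Delta_i/\lambda=\sigma^2/g_i$, we conclude that, conditionally on $\mathcal E_i$, the variable $(\theta-\hat\theta_1)/\sigma$ has bounded fourth moments and converges to a centred normal law of variance $1/g_i$. Projecting $\hat\theta_1$ onto $I^+$ preserves both properties, because it never increases the error and acts with vanishing probability.

(c) \textit{The remaining rounds.} Normalize squared errors as in eq.~\eqref{upper}. For $j=1$, output $\hat\theta_1$ on $\mathcal E_i$. By (b), the conditional error tends to $1/g_i$.

For $j>1$, apply the lemma for $j-1$ conditionally on $\mathcal E_i$, with centre $\hat\theta_1$ and width $\sigma$. This is allowed because $\sigma L=\sqrt{wL}\to\infty$. As the density, take the minimizer in eq.~\eqref{holder} for the limiting normal law, which is again a normal density. Since $\sigma^{r_{j-1}}L^{-\gamma_{j-1}}=w^{r_j}L^{-\gamma_j}$, the conditional error is asymptotically at most
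\[
c_{j-1}\kappa(r_{j-1})\,g_i^{-r_{j-1}/2}+\eta=c_j\,g_i^{-r_j}+\eta .
\]

If no $\mathcal E_i$ occurs, continue from $\tilde\theta$ with $j-1$ ladder rounds. Were this continuation run on every history, eq.~\eqref{map} would give $\|\hat\theta-\theta\|_4^2\le K'w^{r_j}L^{-\gamma_j}$, with $K'$ depending on $j$ and $K_\eta$ but not on $\zeta$. It is used with probability at most $\zeta+o(1)$. By the Cauchy--Schwarz inequality it contributes at most $K'\sqrt\zeta+o(1)$.

The left side of eq.~\eqref{upper} is therefore at most
\[
\frac{c_j}{1-3\eta}\int g^{-r_j}d\mu+\eta+K'\sqrt\zeta .
\]
Choose first $\eta$ and then $\zeta$ small. $\blacksquare$

It remains to deduce the upper bound in Theorem 1. For constant $\nu$, apply Lemma 4 with $j=\nu$, $w=1$ and a fixed $a\in I$. Put $\alpha=1/(1+r_\nu)$. Riemann integrability provides a continuous positive function $\tilde g\ge p^\alpha$ whose integral is arbitrarily close to $\int p^\alpha$. For $g(t)=\tilde g(a+t)/\int\tilde g$ we have $\int g^{-r_\nu}d\mu\le(\int\tilde g)^{r_\nu}\int p^\alpha$, which is arbitrarily close to $\Phi_{r_\nu}[p]$.

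For $\nu\to\infty$, fix $j$ and begin with $\nu-j$ ladder rounds. With $w=K_1\omega_{\nu-j}$ we have $\E t^4\le1$ and $wL\to\infty$. Every subsequence has a further subsequence on which $t$ converges in law to some $\mu$ with $\int t^2d\mu\le1$. For $g(t)=1/[\pi(1+t^2)]$, Jensen's inequality gives $\int g^{-r_j}d\mu\le(2\pi)^{r_j}$. Lemma 4 and eq.~\eqref{scales} then yield
\[
\limsup R_\nu L^{\gamma_\nu}\le c_j(2\pi K_1)^{r_j}.
\]
The right side tends to $c_\infty$ as $j\to\infty$, which completes the proof of Theorem 1. $\blacksquare$

\end{document}
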